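# Length and Volume of the Schwarzschild Singularity Along York Slices Without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Qadir and Siddiqui found that spherically symmetric slices of constant mean curvature $K$ approach the Schwarzschild singularity with length of order $K^{1/3}\ln K$ and volume of order $K^{-1}\ln K$, when their ends are moved apart in a particular way. We determine the asymptotic behaviour, with exact constants, in every spatial dimension $n\ge3$ and without any symmetry of the slices. The results are uniform in the separation $L$ of the ends. The length is $\Delta s\sim L(2K/n)^{1-2/n}$. The volume depends on the area $\mathcal A$ of the creases along which light rays from the ends cross one another. For fixed ends, $KV$ has an explicit finite limit if $\mathcal A=0$, and $V\sim\mathcal A K^{-1}\ln K$ otherwise. The second law cannot occur in spherical symmetry, but it holds for an open and dense set of ends.

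## 1. Introduction

How large is the Schwarzschild singularity? A natural way to measure it is to approach it by slices of constant mean curvature $K$, the York slices, and follow their length and volume as $K\to\infty$. Since the singularity is infinitely long, the slices must be given ends. One then has to ask which features of the answer belong to the singularity and which belong to the ends.

Hussain and Qadir [1] studied this problem in the suture model. Qadir and Siddiqui (QS) [2] adapted their formula to the Schwarzschild black hole. With round ends whose position depends on $K$, they obtained the orders $K^{1/3}\ln K$ for the length and $K^{-1}\ln K$ for the volume. The spherically symmetric slices are now well understood [3, 4, 5].

The limit $K\to\infty$ has also been studied in holography. Jørstad, Myers and Ruan [6] used symmetric slices to probe the singularities of anti-de Sitter black holes, which make a finite contribution to $\int K\,dV$ per unit Killing time. Belin et al. [7] found that this integral has a finite limit along a smooth null boundary. Without symmetry there is no reduction to an ordinary differential equation and, as we shall see, the null boundary is generically not smooth. We know of no earlier asymptotic result for that case.

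A first estimate comes from the cylinders of constant radius. In units with $r_s=1$, the interior of the $(n+1)$-dimensional black hole, $n\ge3$, has the metric

$$g=-\frac{dr^2}{h}+h\,dt^2+r^2d\omega^2,\qquad h=r^{2-n}-1,\qquad 0<r<1,\quad \omega\in S^{n-1}.\tag{1}$$

The radius decreases to the future. For a slice with future unit normal $N$ we put $K=-\operatorname{div}N$. The proper time from a cylinder to the singularity, its volume density and its mean curvature are

$$s(r)=\int_0^r\frac{d\bar r}{\sqrt h},\qquad a(r)=r^{n-1}\sqrt h,\qquad \kappa(r)=\frac{a'}{r^{n-1}}=\frac{n-(2n-2)r^{n-2}}{2r^{n/2}\sqrt{1-r^{n-2}}}.\tag{2}$$

The function $\kappa$ is strictly decreasing. If $\kappa(r_K)=K$ and $h_K=h(r_K)$, then

$$r_K\sim\Big(\frac n{2K}\Big)^{2/n},\qquad s(r_K)\sim\frac1K,\qquad \sqrt{h_K}\sim\Big(\frac{2K}n\Big)^{1-2/n},\qquad a(r_K)\sim\frac n{2K},\tag{3}$$

where $\sim$ means that the ratio tends to $1$. This suggests a length $\sqrt{h_K}$ and a volume $|S^{n-1}|\,n/2K$ per unit of $t$. However, it ignores the almost null parts of the slice that lead to the ends, and these can carry most of the volume.

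To include them, fix $b\in(0,1)$ and any smooth functions $f_\pm$ on $S^{n-1}$. Take the ends to be $S_\pm=\{r=b,\ t=f_\pm(\omega)\}$, and assume that

$$L:=\min f_+-\max f_--2\int_0^b\frac{dr}h\ \ge\ L_0>0.\tag{4}$$

Let $\Sigma_K$ be the York slice spanning the ends, $V$ its volume, and $\Delta s$ the distance within it from $S_-$ to $S_+$.

The light rays sent inward from the ends determine three quantities, defined precisely in Section 2. The first is the coordinate measure $|E|$ of the part of the singularity between the rays. The second is the area $\mathcal A$ of the creases where the rays cross, counted with multiplicity. The third is an integral $\mathcal I$ along the rays.

**Theorem.** *As $K\to\infty$,*

$$\Delta s=L\sqrt{h_K}+O(1)\sim L\Big(\frac{2K}{n}\Big)^{1-2/n},\tag{5}$$

$$V\sim\frac{G(K)}K,\qquad G(K)=\frac n2|E|+\begin{cases}\mathcal A\ln K,&\mathcal A>0,\\ \mathcal I,&\mathcal A=0,\end{cases}\tag{6}$$

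*and $\mathcal I$ is finite when $\mathcal A=0$. Both formulae are uniform under adding constants to $f_\pm$, subject to Eq. (4), so the ends may move with $K$. Round ends have $\mathcal A=0$, whereas $\mathcal A>0$ for an open and dense set of smooth $f_\pm$.*

The crease term is related to the corner term of the gravitational action, which is an area times a boost angle [8]. The proof uses a variational functional that also appears in [7]. It also compares York time with cosmological time, as was done for spacetimes of constant curvature in [9].

We first study the light rays and construct the foliation. We then obtain the length and the volume, and end with a discussion. Throughout, $q=(n-2)/2$, and the positive constants $c,C$ depend only on $n$, $b$, $L_0$ and the shapes of the ends.

## 2. The Null Boundary and Its Creases

We describe the right end and drop the subscript $+$. The left end is obtained by $t\to-t$. The causal future of $\{r=b,\ t\ge f\}$ is $\{t\ge T(r,\omega)\}$, where

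$$T(r,\omega)=\min_{\gamma(r)=\omega}\Big\{f(\gamma(b))-\int_r^b\frac{v}{\sqrt h}\,d\bar r\Big\},\qquad v=\Big(\frac1h-\bar r^2|\gamma'|^2\Big)^{1/2}.\tag{7}$$

The minimum is over Lipschitz curves in $S^{n-1}$ for which $v$ is real. The minimizers lift to null geodesics normal to $S_+$, which we call generators.

The generator starting at $y\in S^{n-1}$ has affine parameter $\lambda\ge0$ and tangent $X$, normalized by $g(X,\partial_t)=-1$. Its angular momentum is $J=|\nabla f(y)|$. With $e_0=-\sqrt h\,\partial_r$,

$$\nu:=-g(X,e_0)=\Big(\frac1h+\frac{J^2}{r^2}\Big)^{1/2},\qquad \frac{dr}{d\lambda}=-\nu\sqrt h,\qquad \omega(r,y)=\exp_y\Big(\nabla f(y)\int_r^b\frac{d\bar r}{\bar r^2\nu\sqrt h}\Big).\tag{8}$$

The function $T$ is locally Lipschitz, and the eikonal equation gives $T_r=\nu/\sqrt h$ almost everywhere. Hence

$$\frac1h\le T_r\le\frac C{r\sqrt h},\qquad 0\le T(r,\omega)-T(0,\omega)\le Cr^q.\tag{9}$$

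The region between the two null boundaries, and its trace on the singularity, are

$$D=\{0<r<b,\ T_-<t<T_+\},\qquad E=\{(t,\omega):T_-(0,\omega)<t<T_+(0,\omega)\}.$$

We put $|E|=\int_E dt\,d\omega$. By Eq. (7), $t_+:=\min T_+(0,\cdot)=\min f_+-\int_0^b dr/h$. This value is attained by the radial generator from a minimum of $f_+$. With $t_-=\max T_-(0,\cdot)$ we have $L=t_+-t_-$. Let $t_0$ be the midpoint of $[t_-,t_+]$.

We use the standard properties of cut loci [10]. Each generator minimizes down to a radius $r_*(y)\ge0$, with parameter $\lambda_*(y)$. For $r>r_*$ it is the only minimizer, and the Jacobian $\rho(r,y)$ of $y\mapsto\omega(r,y)$ is positive. If $r_*>0$, then either $\rho(r_*,y)=0$ or a second minimizer has the same end point. The end points form a set of measure zero.

Thus $(\lambda,y)$, $0<\lambda<\lambda_*$, label almost all points $x=(r,\omega)$, and we can write

$$dx:=r^{n-1}dr\,d\omega=\rho\,r^{n-1}dr\,dy=A\,d\lambda\,dy.\tag{10}$$

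The spacetime volume element is $dt\,dx$, and $A\,dy$ is the area element of the light front. Let $A_*(y)=A(\lambda_*,y)$ if $r_*>0$, and $A_*=0$ otherwise. Define

$$\ell=\frac1A\int_\lambda^{\lambda_*}A\,d\bar\lambda,\qquad \mathcal A_+=\int A_*\,dy,\qquad \mathcal I_+=\int\frac{dx}{\ell},\tag{11}$$

and put $\mathcal A=\mathcal A_++\mathcal A_-$ and $\mathcal I=\mathcal I_++\mathcal I_-$. A smooth crease where two sheets meet contributes twice its area to $\mathcal A$.

**Estimates along the generators.** By the Raychaudhuri equation, $A^{1/(n-1)}$ is concave in $\lambda$. Therefore $\partial_\lambda\ln A$ is at most its initial value. Since $\lambda\le b$, we obtain for $\lambda\le\lambda'<\lambda_*$

$$A(\lambda')\le CA(\lambda),\qquad \int_\lambda^{\lambda'}A\,d\bar\lambda\ge\frac{\lambda'-\lambda}{n}A(\lambda).$$

In particular $A$ and $\ell$ are bounded. Between $r$ and $r/2$, both $h$ and $\nu$ change by bounded factors. With $\sigma=\min(r-r_*,\,r/2)$ it follows that

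$$\nu\ell\ge c\,r^q\sigma.\tag{12}$$

This remains true if the integral defining $\ell$ is stopped at radius $r/2$.

For $\eta\le b$ put $\eta_j=2^{-j}\eta$. Let $\rho_j(y)=\rho(\eta_j,y)$ if $r_*<\eta_j$, and $\rho_j=0$ otherwise. The same estimates give

$$\rho\le C\rho_j\quad\text{for }\max(r_*,\eta_j/2)<r\le\eta_j,\qquad \int\rho_j\,dy=|S^{n-1}|.\tag{13}$$

Differentiating Eq. (8) gives $|\partial_r\rho|\le Cr^{-p}$ for some $p=p(n)$. If $\mathcal A_+=0$, then on almost every generator $\rho\le Cr^{-p}\sigma$ wherever $\sigma=r-r_*$. In the $j$th shell, use this bound when also $\sigma<\eta_j^p$, and use Eq. (13) elsewhere. The integral of $\rho/\sigma$ over the shell is then at most $C(1+|\ln\eta_j|)$. Since $q\ge1/2$, summation gives

$$\iint_{r_*<r<\eta}\frac{\rho\,r^q}{\sigma}\,dr\,dy\le C\eta^{1/4}\qquad\text{if }\mathcal A_+=0.\tag{14}$$

By Eq. (12) and $\nu\le C/r$, this shows that $\mathcal I_+<\infty$ when $\mathcal A_+=0$.

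**Creases are generic.** If $f$ is constant, all generators are radial and reach the singularity, so $\mathcal A_+=0$.

Suppose instead that one generator has $A_*>0$. For some $r'<r_*$ it has $\rho>0$ on $[r',b]$, and $t>T$ at $r'$. Both inequalities persist for nearby $y$ and under $C^2$-small changes of $f$. Hence $\mathcal A_+>0$, and this condition is open.

For density, first perturb $f$ so that it has a nondegenerate maximum $y_0$. By Eq. (8),

$$\rho(r,y_0)=\det\big(1+(r^{-1}-b^{-1})\nabla^2f(y_0)\big),$$

which vanishes at a positive radius. Fix a smaller radius $r$. If every $(r,\omega)$ had a unique minimizer, its starting point would be a continuous injective function of $\omega$, and so would cover the sphere. The generator from $y_0$ would then minimize beyond its focal point, which is impossible.

Some point therefore has two minimizers, starting at $y_1\ne y_2$. Add to $f$ a small function $\chi\ge0$ that vanishes at $y_1,y_2$ with positive definite Hessian. Both curves still minimize. The second variation of Eq. (7) was nonnegative, and it gains the term $\nabla^2\chi$ at the starting point. So no variation through generators that moves the starting point can be a null direction, and the common end point is not focal. Thus $A_*(y_1)>0$. This proves the last sentence of the Theorem.

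## 3. Foliation of the Interior by K-slices

We seek $\Sigma_K$ as a graph $r=R(t,\omega)$ over $\{f_-\le t\le f_+\}$, with $R=b$ on the boundary. Its tilt is $N^0=-g(N,e_0)$. We need two estimates of Bartnik for spacelike hypersurfaces $\Sigma$ of constant mean curvature.

- **Global estimate** [11, Theorem 3.1(iii)]. Suppose $\Sigma$ is compact, lies in a given compact region, and has a given smooth boundary contained in a level set of a time function. Then $N^0$ is bounded in terms of these data and a bound for $|K|$.
- **Interior estimate** [12, Section 3]. Suppose $\vartheta$ has timelike gradient, and $\Sigma\cap\{\vartheta\ge0\}$ is compact and misses $\partial\Sigma$. Then $N^0$ is bounded on $\{\vartheta\ge\epsilon\}$. The bound depends only on $\epsilon>0$ and on bounds for $|K|$, the ambient curvature, $|g(\nabla\vartheta,\nabla\vartheta)|^{-1}$ and the $C^2$ norms of $\vartheta$ and $e_0$.

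For $K=\kappa(b)$ the solution is $R=b$. A normal displacement $\alpha N$ changes the mean curvature by $(-\Delta+|\mathrm{II}|^2)\alpha$, where $\mathrm{II}$ is the second fundamental form. With Dirichlet conditions this operator is invertible and has a positive inverse. The solution therefore continues smoothly in $K$, and its interior moves strictly to the future.

At an interior minimum of $R$, comparison with the cylinder gives $K\ge\kappa(R)$. Hence

$$r_K\le R\le b.\tag{15}$$

The global estimate and standard elliptic theory now continue the family to all $K\ge\kappa(b)$. For $K>0$ it is the only solution, by the argument of Brill and Flaherty [13]: along a longest timelike geodesic between two solutions, the Raychaudhuri equation would force the later one to have larger mean curvature.

For $P\in D$, let $\tau(P)$ be the supremum of the lengths of future causal curves from $P$ in $D$. Extended by $R=b$, each slice is an acausal Cauchy surface of the interior. So $D$ lies in the domain of dependence of $\Sigma_K$, and Hawking's focusing argument [14] gives

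$$\tau\le n/K\quad\text{on }\Sigma_K\cap D\qquad(K>0).\tag{16}$$

As $\tau>0$ in $D$, the slices foliate $D$. Also $\tau\to0$ along every future inextendible causal curve in $D$. By the theorem on regular cosmological time functions [15], $\tau$ is locally Lipschitz and has unit timelike gradient almost everywhere.

Call a weakly spacelike Lipschitz graph $\Sigma'$ a *competitor* if it has the same ends and lies in $0<r\le b$. Let $W(\Sigma')$ be the spacetime volume of the part of $D$ to its future, and put $W=W(\Sigma_K)$. Then

$$\operatorname{Vol}(\Sigma')-KW(\Sigma')\le F(K):=V-KW.\tag{17}$$

To prove this, first suppose that no point of $\Sigma'$ is to the future of some leaf $\Sigma_{K'}$. The unit normal field $N$ of the foliation is bounded up to that leaf, and its flux through $\Sigma'$ is at least $\operatorname{Vol}(\Sigma')$. Also $-\operatorname{div}N$ is greater than $K$ to the future of $\Sigma_K$ and less than $K$ to its past. The divergence theorem gives Eq. (17).

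In general, replace the part of $\Sigma'$ beyond $\Sigma_{K'}$ by that leaf and let $K'\to\infty$. The only part of $\Sigma'$ that is never recovered lies in the null boundary, where it has zero volume.

## 4. Asymptotic Behaviour of the Length Along the York Slices

Put $\hat s=Ks$ and $\hat t=K\sqrt{h_K}\,(t-t_0)$. On $\frac12\le\hat s\le n+1$ the metrics $K^2g$ converge smoothly, in local charts, to a Kasner metric, and $\kappa/K\to1/\hat s$. The next estimates refer to this rescaled metric, in which $\Sigma_K$ has mean curvature $1$.

Let $\phi=K\big(s(R)-s(r_K)\big)$. The lines of constant $(t,\omega)\in E$ stay in $D$. So Eqs. (15) and (16) give $0\le\phi\le n$ for $t_-\le t\le t_+$.

Let $M$ be the maximum of $\phi/\cosh\delta\hat t$ on this range, where $\delta>0$ is small. Suppose that $M>0$ and that it is attained with $t_-<t<t_+$. There the graph $\phi_1=M\cosh\delta\hat t$ touches $\Sigma_K$ from the past, so its mean curvature is at least $1$. On the other hand, that mean curvature equals

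$$\frac{\kappa(R)}K+O\big(|\phi_1''|+\phi_1'^2\big)\le1-c\phi+C\delta^2\phi.$$

This is a contradiction for a small fixed $\delta$. Hence, if $d$ is the $\hat t$-distance to the nearer of $t_\pm$,

$$0\le\phi\le2n\,e^{-\delta d}.\tag{18}$$

Apply the interior estimate with

$$\vartheta=\delta_1\big(1-(\hat t-\hat t_1)^2\big)-\big(\hat s-Ks(r_K)\big).$$

For small fixed $\delta_1$, its gradient is uniformly timelike for $|\hat t-\hat t_1|<2$ in the slab considered. On $\Sigma_K$ the set $\{\vartheta\ge0\}$ lies in $|\hat t-\hat t_1|\le1$, $0\le\phi\le\delta_1$. By Eq. (18), $\vartheta\ge\delta_1/2$ at $\hat t=\hat t_1$ once $d$ exceeds a fixed constant. So $N^0\le C$ there.

The mean curvature equation is thus uniformly elliptic in this region. Since $\phi=0$ is also a solution, the Schauder estimates give, for a fixed $d_0$,

$$\phi+|D\phi|\le Ce^{-\delta d}\qquad(d\ge d_0).\tag{19}$$

We return to the metric $g$. By Eq. (19), the gradient of $t$ on $\Sigma_K$ has norm at most $h_K^{-1/2}(1+Ce^{-\delta d})$ where $d\ge d_0$. Every curve joining the ends crosses this region. Integrating in $t$,

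$$\Delta s\ge L\sqrt{h_K}-C/K.$$

For the opposite bound, start from a minimum $\omega_+$ of $f_+$ and follow $\Sigma_K$ at fixed $\omega$ to $t_0$. For $t>t_+$ the radius $R$ is at least that of the radial generator with the same $t$. This portion therefore has length at most $\int_0^b\sqrt h\,dr/h=s(b)$. By Eq. (15), the rest has length at most $\sqrt{h_K}L/2$.

Do the same on the left, and join the two curves at $t=t_0$ by an arc of length at most $\pi b$. This gives

$$\Delta s\le L\sqrt{h_K}+2s(b)+\pi b,$$

and Eq. (5) is proved.

**The tilt near the ends.** Eq. (19) has a further consequence, which is needed for the volume. Put $w=-g(N,\partial_t)$ and $\bar J=1+\max|\nabla f_+|$. Let $\xi$ generate a rotation of unit angular speed in a $2$-plane.

Isometries preserve mean curvature, so $\zeta=\bar Jw-g(N,\xi)$ satisfies $\Delta\zeta=|\mathrm{II}|^2\zeta$. On $S_+$ we have $w\ge0$, because $R\le b$. There $N$ is also orthogonal to $\xi+(\xi f_+)\partial_t$, so $\zeta\ge0$. At $t=t_0$, Eq. (19) gives $\zeta\ge-e^{-cK}$ for large $K$. By the maximum principle, the last bound holds for all $t\ge t_0$.

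As $\xi$ is arbitrary, the angular part $N_\omega$ of $N$ satisfies $r|N_\omega|\le\bar Jw+e^{-cK}$. In particular $|w|\le w+2e^{-cK}$. Now $N^0\le1+|w|/\sqrt h+|N_\omega|$ and $r\ge r_K$. Therefore, for a constant $C_1$ and large $K$,

$$N^0\le2+C_1w/r\qquad\text{on }\Sigma_K\cap\{t\ge t_0\}.\tag{20}$$

## 5. Asymptotic Behaviour of the Volume Along the York Slices

We shall show that $F\sim G/2K$ and then recover $V$ from Eq. (17). All errors arising at the ends are independent of their separation.

### 5.1 The Upper Bound

Define $r_0$ by $s(r_0)=n/K$. Over $E$ we have $R\le r_0$, by Eq. (16). There $dV\le a(R)\,dt\,d\omega$, and the column to the future has volume $(R^n/n)\,dt\,d\omega$. The contribution of these columns to $F$ is at most $\Phi|E|$, where

$$\Phi=\max_r\Big(a(r)-\frac{Kr^n}n\Big)=a(r_K)-\frac{Kr_K^n}{n}\sim\frac n{4K}.\tag{21}$$

By Eq. (9), the rest of $\Sigma_K\cap\{r\le2r_0\}$ has volume at most $Cr_0^{n/2+q}=O(K^{-2+2/n})=o(1/K)$.

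There remain $\Sigma^+=\Sigma_K\cap\{r>2r_0,\ t>t_0\}$ and its counterpart $\Sigma^-$ on the left. Put $u=T_+-t$. From a point of $\Sigma^+$, the line of constant $(t,\omega)$ leaves $D$ within proper time $n/K$. Since $s$ is convex, it does so before reaching half its initial radius. Hence Eq. (9) gives

$$0\le u\le\frac C{Kr}\qquad\text{on }\Sigma^+.\tag{22}$$

The function $R$ is analytic in the interior and $R_t\not\equiv0$. So almost every point of $\Sigma^+$ projects to a point $x$ that has labels $(\lambda,y)$. Extend $X$ by translation in $t$, and put $m=-g(N,X)>0$. Each translate of a generator meets $\Sigma_K$ at most once. The fluxes of $X$ and $\partial_t$ give

$$m\,dV=A\,du\,dy,\qquad \int_{\Sigma^+}\chi(x)\,w\,dV=\int_{r>2r_0}\chi\,dx\tag{23}$$

for bounded measurable $\chi$. The second formula follows by integrating $w\,dV=R^{n-1}R_t\,dt\,d\omega$ in $t$.

Follow $X$ from $\Sigma^+$ until $\lambda=\lambda_*$ or $r=r_0$. These segments cannot reach $t=t_0$, where the future of $\Sigma_K$ has $r\le r_0$. They therefore stay in $D$, and they miss both the columns over $E$ and the segments from $\Sigma^-$.

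The segments fill a volume $\int_{\Sigma^+}\ell_Km\,dV$, where $\ell_K$ is $\ell$ with its integral stopped at $r_0$. Note that $\ell_K$ satisfies Eq. (12) and increases to $\ell$. We have obtained

$$F\le\Phi|E|+o(1/K)+\sum_\pm\int_{\Sigma^\pm}(1-K\ell_Km)\,dV.\tag{24}$$

To estimate the integrand we use two pointwise inequalities,

$$2m\Big(w+\frac{hm}2\Big)\ge1,\qquad \frac{2mN^0}{\nu}\ge1.\tag{25}$$

The first says that the projection of $N$ onto the timelike plane spanned by $X$ and $\partial_t$ has length at least $1$. The second follows from $m/\nu\ge N^0-\sqrt{(N^0)^2-1}$. Fix a small $\eta>0$.

**The part with $r\le\eta$.** Put $\Gamma=2+K\nu\ell_K/2$. The second inequality in Eq. (25) gives $1\le\Gamma m/\nu+N^0/2\Gamma$. Insert Eq. (20) and use $\Gamma\ge2$. This yields

$$1-K\ell_Km\le\frac{4m}\nu+\frac{C_1w}{\Gamma r}.$$

Integrate over the shell $\eta_j/2<r\le\eta_j$ by means of Eq. (23). Since $A/\nu=\rho\,a(r)$, Eqs. (13) and (22) bound the first term by $C\eta_j^q/K$. By Eq. (12), the second term contributes at most

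$$C\iint\frac{\rho\,r^{2q}}{1+Kr^q\sigma}\,dr\,dy.$$

By Eq. (13), this is at most $C\eta_j^q(\ln K)/K$. If $\mathcal A_+=0$ we use Eq. (14) instead. Summing over the shells,

$$\int_{\Sigma^+\cap\{r\le\eta\}}(1-K\ell_Km)\,dV\le\frac{C\eta^{1/4}}K\times\begin{cases}\ln K,&\mathcal A_+>0,\\ 1,&\mathcal A_+=0.\end{cases}\tag{26}$$

**The part with $r>\eta$.** Here constants may also depend on $\eta$. Put

$$\Lambda=\max(K\ell_K,\sqrt h),\qquad \beta=\big(\Lambda+\sqrt{\Lambda^2-h}\,\big)^{-1}.$$

The first inequality in Eq. (25) gives $1\le\beta(w+hm/2)+m/2\beta=\beta w+\Lambda m$. Therefore

$$1-K\ell_Km\le\beta w+(\Lambda-K\ell_K)m.\tag{27}$$

The last coefficient is bounded. It vanishes unless $r-r_*\le C/K$, and there $A\le A_*+C/K$. By Eqs. (22) and (23), the last term contributes at most $C(\mathcal A_++K^{-1})/K$.

The first term contributes $\iint\beta A\,d\lambda\,dy$, where $\beta\le C/(1+K\sigma)$. Thus $K\int\beta A\,d\lambda\le C\ln K$ on every generator. There are two kinds of generator:

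- If $A_*=0$, then $A\le C\sigma$. So $K\beta A$ is uniformly bounded, and it tends to $A/2\ell$.
- If $A_*>0$, then $\ell_K=\ell$ for large $K$, and $\ell\sim\lambda_*-\lambda$ at the end point. Hence $\limsup\,(K/\ln K)\int\beta A\,d\lambda\le A_*/2$.

Apply dominated convergence, add Eq. (26), and then let $\eta\to0$. Eq. (24) becomes

$$F(K)\le(1+o(1))\frac{G(K)}{2K}.\tag{28}$$

In the next two subsections we prove the reverse inequality,

$$F(K)\ge(1-o(1))\frac{G(K)}{2K}.\tag{29}$$

### 5.2 The Lower Bound When $\mathcal A=0$

Let $\mu(x)\ge0$ be smooth, with compact support in $0<r<b$. Define $\psi$ by Eq. (7), with the integrand $v/\sqrt h$ replaced by $v\,(h^{-1}+K^{-2}\mu^2)^{1/2}$. This value function is locally Lipschitz and satisfies its Hamilton–Jacobi equation almost everywhere [10]:

$$h\psi_r^2-\frac1h-\frac{|\nabla_\omega\psi|^2}{r^2}=\frac{\mu^2}{K^2},\qquad \psi_r>0.$$

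So the graph $t=\psi$ is weakly spacelike and has volume element $(\mu/K)\,dx$.

Using a minimizer $\gamma_K$ for $\psi$ as a trial curve for $T$ gives

$$0\le T-\psi\le\frac1{2K^2}\int_{\gamma_K}\mu^2\sqrt h\,v\,d\bar r\le\frac{C_\mu}{K^2}.$$

The curves $\gamma_K$ form a minimizing sequence for $T$. For almost every $x$ they therefore converge uniformly to the unique generator through $x$, along which $\sqrt h\,v\,|dr|=d\lambda$. The integral is upper semicontinuous, because $v$ is concave in $\gamma'$. Fatou's lemma and Fubini's theorem give

$$\limsup K^2\!\int(T-\psi)\,dx\le\frac12\iint A\Big(\int_0^\lambda\mu^2d\bar\lambda\Big)d\lambda\,dy=\frac12\int\mu^2\ell\,dx.\tag{30}$$

Form a competitor from the two graphs $t=\psi_\pm$ for $r\ge r_K$, joined by the cylinder $r=r_K$. By Eqs. (9), (17) and (30),

$$F\ge\Phi|E|+\frac1K\sum_\pm\int\Big(\mu_\pm-\frac12\mu_\pm^2\ell_\pm\Big)dx-o(1/K).$$

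Approximate truncations of $1/\ell_\pm$ in $L^2$ by the functions $\mu_\pm$. The sum then comes arbitrarily close to $\mathcal I/2$, which proves Eq. (29) in this case.

### 5.3 The Lower Bound When $\mathcal A>0$

Let $Q(\epsilon)$ be the spacetime volume of $\{\tau<\epsilon\}$. The level set $\{\tau=\epsilon\}$, completed by part of the cylinder $r=b$, is achronal and is a competitor. By the coarea formula and Eq. (17),

$$Q'(\epsilon)\le F(k)+kQ(\epsilon)$$

for almost every $\epsilon$ and all large $k$. Since $F(k)\to0$, this first shows that $Q(\epsilon)/\epsilon\to0$. Taking $k=1/\epsilon$ gives $(Q/\epsilon)'\le F(1/\epsilon)/\epsilon$. Hence

$$KQ(1/K)\le\int_K^\infty F(k)\frac{dk}k.\tag{31}$$

We now bound $Q$ from below. Since $\tau\le s$, the set $\{s<\epsilon\}$ over $E$ contributes $(1+o(1))\,n|E|\epsilon^2/4$.

Next take a generator with $A_*>0$. Its end point is not focal, so nearby generators form a smooth null hypersurface $t=T_1(x)$ through that point. A second generator arrives there too. The light cone of a slightly earlier point on it is another smooth null hypersurface, $t=T_2(x)$. Near the end point $T\le\min(T_1,T_2)$.

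The functions $u_i=T_i-t$ are therefore positive in $D$ and have future null gradients. At the end point these gradients have inner product $-\varkappa<0$. Along a unit speed future timelike curve near that point both functions decrease, and

$$2\dot u_1\dot u_2\ge-g(\nabla u_1,\nabla u_2)=\varkappa+o(1).$$

The gradient of $u_1+u_2$ is timelike, so the curve stays near the end point for as long as it remains in $D$. The Cauchy–Schwarz inequality now gives $\tau^2\le(1+o(1))\,2u_1u_2/\varkappa$.

On the translates of the chosen generator put $z=\lambda_*-\lambda$. There $u_1=u$ and $u_2=u+\varkappa z+O(z^2)$. So for every $\theta>1$ there is a small $z_0>0$ such that

$$\tau^2\le2\theta uz\qquad\text{for }0<z<z_0,\quad 0<u<z_0z.\tag{32}$$

Consequently $\tau<\epsilon$ on the set

$$\epsilon/\sqrt{z_0}<z<z_0,\qquad 0<u<\epsilon^2/(2\theta z).$$

Its measure with respect to $A\,d\lambda\,du$ is asymptotic to $A_*\epsilon^2\ln(1/\epsilon)/2\theta$. It depends only on the right end, and for small $\epsilon$ it lies in $\{s>\epsilon,\ u<L_0/2\}$. It is thus disjoint from the other contributions.

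Integrate over $y$ by Fatou's lemma, let $\theta\to1$, and treat the left end in the same way. We obtain

$$Q(1/K)\ge(1-o(1))\frac{G(K)}{2K^2}.\tag{33}$$

By Eq. (17), $F$ is decreasing. Split the integral in Eq. (31) at $\theta K$, with $\theta>1$ fixed, and use Eq. (28) on the tail. With Eq. (33), this gives

$$F(K)\ln\theta\ge\big(1-\theta^{-1}-o(1)\big)\frac{G(K)}{2K}.$$

Letting $\theta\to1$ proves Eq. (29).

### 5.4 The Volume

We have shown that $F\sim G/2K$, uniformly in the separation of the ends. For fixed $\theta>0$ we also have $G(\theta K)/G(K)\to1$ uniformly. Use $\Sigma_K$ as a competitor at York time $\theta K$. Then Eq. (17) gives

$$(\theta-1)KW\ge F(K)-F(\theta K)=\big(1-\theta^{-1}+o(1)\big)\frac{G(K)}{2K}.$$

Letting $\theta\to1$ from each side yields $KW\sim G/2K$. Therefore

$$V=F+KW\sim\frac{G(K)}K.$$

This is Eq. (6), and the Theorem is proved.

## 6. Summary and Discussion

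The length of a York slice diverges as $K^{1-2/n}$, and up to a bounded error it depends on the ends only through $L$. The volume is more sensitive to them.

For round ends $A=r^{n-1}$ and $\ell=r/n$, so that

$$V\sim\frac{n|S^{n-1}|}{K}\Big(\frac L2+\frac{2b^{n-1}}{n-1}\Big).$$

In four spacetime dimensions, with $r_s$ restored,

$$\Delta s\sim L\Big(\frac{2Kr_s}3\Big)^{1/3},\qquad V\sim\frac{6\pi\,(r_sL+2b^2)}K.$$

Thus fixed round ends produce no logarithm. The end spheres chosen by QS approach a fixed radius, while their separation in $t$ grows as a multiple of $\ln K$. Our uniform estimates cover such growth. For $n=3$, $r_s=1$ and $L=L_1\ln K$, with ends of any shape, they give

$$\Delta s\sim L_1\Big(\frac23\Big)^{1/3}K^{1/3}\ln K,\qquad V\sim(6\pi L_1+\mathcal A)\frac{\ln K}K.$$

This recovers the orders found by QS and shows that their logarithms come from the motion of the ends. For general $n$ they proposed the powers $K^{1/3}$ and $K^{1-2n/3}$. For the vacuum black hole (1) the powers are $K^{1-2/n}$ and $K^{-1}$, which agree with theirs only at $n=3$.

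There is also a second logarithm, which spherical symmetry conceals. An arbitrarily small generic deformation of an end makes its light rays form creases before they reach the singularity. Then $KV/\ln K\to\mathcal A>0$ even though the ends are fixed. The volume still tends to zero, but the part of the slice over $E$ carries a vanishing fraction of it.

We have taken the ends on a cylinder inside the horizon and have found only the leading term of the volume. Ends outside the horizon, and the next term when creases are present, are not treated here.
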